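\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathtools, hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Liftings of Moret-Bailly families]{Liftings of Moret-Bailly families\\ to characteristic zero}
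\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Moret-Bailly family is an abelian scheme over $\PP^n$, obtained by dividing a product of supersingular elliptic curves by a moving copy of $\alpha_p$. R\"ossler and Schr\"oer found among the total spaces of these families varieties with trivial canonical bundle and without a projective lifting to characteristic zero. They predicted that Moret-Bailly families do not lift even formally. In this article, we prove this for every family with $n \ge 2$, in every characteristic. For $n = 1$ the statement turns out to be false. In particular, the total space of the original pencil of Moret-Bailly is the reduction of a smooth projective threefold in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p > 0$. Since Serre's examples \cite{Serre} it has been known that a smooth projective variety over $k$ need not come from characteristic zero. The varieties with trivial canonical bundle are of special interest here, because over the complex numbers their deformations are unobstructed. Non-liftable projective Calabi--Yau threefolds were constructed for $p = 2, 3$ in \cite{Hirokado} and \cite{Schroer}, and recently for $p = 5$ in \cite{BCCO}. For examples of higher dimension see \cite{AZ}. All these varieties satisfy $H^2(\mc O) = 0$, so that their formal liftings would be automatically projective. In general, a formal lifting need not be algebraizable, and excluding such liftings is a harder problem.\\

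We study this problem for the following varieties. Let $A$ be a product of $g$ supersingular elliptic curves over $k$. Every subbundle $\mc H \subset \Lie(A) \otimes \mc O_{\PP^n}$ is the Lie algebra of a finite flat subgroup scheme $\alpha(\mc H) \subset A \times \PP^n$ of height one. The quotient
\begin{equation} \label{eqn:family}
	Y_{\mc H} := (A \times \PP^n)/\alpha(\mc H)
\end{equation}
is an abelian scheme over $\PP^n$. If $\mc H \cong \mc O(-d)$ for some $d \ge 1$, then $Y_{\mc H}$ is called a \emph{Moret-Bailly family} of degree $d$. For $(n, d, g) = (1, 1, 2)$ one recovers the pencil of supersingular abelian surfaces from \cite{MB}. The general case was studied by R\"ossler and Schr\"oer \cite{RS}. The canonical bundle of such a family is trivial when $d(p-1) = n+1$. Using the Beauville--Bogomolov decomposition, they proved under numerical hypotheses that the total space has no projective lifting to characteristic zero. In the introduction to \cite{RS} they state their strong belief that the answer to the following question is positive.

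\begin{Question} \label{q:main}
	Is it true that Moret-Bailly families admit no formal lifting to characteristic zero?
\end{Question}

\noindent Here and below, a lifting of $Y_{\mc H}$ means a lifting of the underlying variety. Neither the map to $\PP^n$ nor the group law is required to lift, and the base ring may be arbitrarily ramified. The answer depends on $n$.

\begin{mainthm}
	Let $k$ be an algebraically closed field of characteristic $p > 0$.
	\begin{enumerate}
		\item If $n \ge 2$, then no Moret-Bailly family over $\PP^n$ admits a formal lifting to characteristic zero.
		\item For every $d \ge 1$ there exists a Moret-Bailly family of degree $d$ over $\PP^1$, with $g = d+1$, that admits a projective lifting to characteristic zero. In particular, the pencil of Moret-Bailly has such a lifting.
	\end{enumerate}
\end{mainthm}

Part (1) puts no restriction on $p$, $d$, $g$ or on the canonical bundle. The difficulty is that $Y_{\mc H}$ maps onto an abelian variety of dimension $g \ge 2$, which has many non-algebraizable liftings. Thus complex geometry cannot be applied to the generic fibre of a lifting of $Y_{\mc H}$. We get around this by algebraizing only a formal neighbourhood of one fibre of that map.\\

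Here is a summary of the argument. Let $B$ be the quotient of $A$ by its Frobenius kernel. The natural map $a : Y_{\mc H} \to B$ has non-reduced fibres, each of them a thickening of $\PP^n$. Suppose that $Y_{\mc H}$ lifts formally. Using $p$-adic Hodge theory and the ring structure on cohomology, we show that a power of $\mc O_{\PP^n}(1)$ lifts, and that $a$ lifts up to isogeny. Consequently, a thickened fibre of $a$ is the specialization of a smooth projective scheme $X$ in characteristic zero (see Theorem~\ref{thm:smoothing}). If $d(p-1) \ge n+1$, the Chern numbers of $X$ contradict Miyaoka's inequality. Otherwise the components of $X$ are Fano varieties, and a congruence for the Euler characteristic leads to a contradiction with the Kodaira vanishing theorem. The use of weak admissibility to control the Hodge filtration of a non-algebraic lifting goes back at least to Hansen and Li \cite{HL}, who also constructed Albanese maps of rigid analytic varieties.

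For part (2) we let a complete intersection of Fermat hypersurfaces of degree $p$ degenerate to a thickening of $\PP^n$, while a group $\mu_p^g$ of its automorphisms degenerates to $\alpha_p^g$. Then we twist this degeneration by an isogeny of abelian schemes. The models of $\mu_p$ that we need come from the theory of Sekiguchi, Oort and Suwa \cite{SOS}. Quotients by degenerating subgroups of elliptic curves were used earlier by Raynaud \cite{Raynaud}. The construction works over $\PP^n$ for every $n$, but it yields a subbundle $\mc H$ of rank $n$ (see Theorem~\ref{thm:liftable}). Thus part (1) does not extend to arbitrary non-constant abelian schemes over $\PP^n$.\\

We do not classify the liftable families over the line, nor those of higher rank.

\begin{Question}
	Which Moret-Bailly families over $\PP^1$ lift to characteristic zero? More generally, for which subbundles $\mc H$ does $Y_{\mc H}$ lift?
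\end{Question}

\subsection*{Outline of the paper}
Section~\ref{sec:notation} fixes the conventions. In Section~\ref{sec:families} we compute the invariants of the varieties $Y_{\mc H}$ and of the fibres of $a$. Section~\ref{sec:liftable} contains the construction of liftable families. In Section~\ref{sec:smoothing} we show that a formal lifting of $Y_{\mc H}$ gives a projective smoothing of a thickened fibre of $a$. Main Theorem is deduced in Section~\ref{sec:proof}.

\section{Notation and preliminaries} \label{sec:notation}

We write $W$ for the ring of Witt vectors of $k$. The letter $K$ always denotes a finite extension of $W[1/p]$, with ring of integers $\mc O_K$ and with the valuation $v$ normalized by $v(p) = 1$.

Let $Y$ be a smooth projective variety over $k$. A \emph{formal lifting} of $Y$ to characteristic zero is a compatible system of flat schemes over the rings $R/\mf m^j$, with closed fibre $Y$. Here $(R, \mf m)$ is a complete noetherian local ring with residue field $k$, in which $p$ is not nilpotent. Any maximal ideal of $R[1/p]$ yields a local homomorphism $R \to \mc O_K$ for some $K$. Hence $Y$ has a formal lifting if and only if it is the special fibre of a smooth proper formal scheme over some $\mc O_K$. A \emph{projective lifting} is a smooth projective $\mc O_K$-scheme with special fibre $Y$.\\

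Let $\mc V$ be a vector bundle on a $k$-scheme with absolute Frobenius $F$. We denote by $\alpha(\mc V)$ the Frobenius kernel of the total space of $\mc V$, considered as a vector group. It is the zero scheme of the regular section $s \mapsto F^* s$ of the pullback of $F^* \mc V$. Its structure sheaf is the truncated symmetric algebra
\[
	T(\mc V^{\vee}) := \Sym(\mc V^{\vee})/(t^p : t \in \mc V^{\vee}).
\]
If $0 \to \mc V' \to \mc V \to \mc V'' \to 0$ is an exact sequence of vector bundles, then $\alpha(\mc V'') = \alpha(\mc V)/\alpha(\mc V')$. Moreover, $T(\mc V^{\vee})$ has a filtration whose associated graded bundle is $T(\mc V'^{\vee}) \otimes T(\mc V''^{\vee})$. The Frobenius kernel $A[F]$ of $A$ is isomorphic to $\alpha(\Lie A) \cong \alpha_p^g$. This gives the embedding $\alpha(\mc H) \subset A \times \PP^n$ used in~\eqref{eqn:family}.\\

For a projective local complete intersection $Z$ over a field, let $T_Z \in K^0(Z)$ be its virtual tangent bundle. It equals $[T_P|_Z] - [N_{Z/P}]$ for any closed embedding into a smooth variety $P$, cf.~\cite[B.7.6]{Fulton}. The same definition applies to flat projective local complete intersection morphisms, and commutes with base change.

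We write $h := c_1(\mc O_{\PP^n}(1))$ and $\xi := [\mc O_{\PP^n}(1)]$, so that
\[
	K^0(\PP^n) = \ZZ[\xi]/(\xi - 1)^{n+1}.
\]
Every class of rank one is a unit of this ring. We extend the Euler characteristic $\chi : K^0(\PP^n) \to \ZZ$ linearly to $K^0(\PP^n) \otimes \QQ$. The pullbacks of $h$ and of $\mc O(1)$ to any scheme over $\PP^n$ are denoted by the same symbols.

\section{Invariants of the families} \label{sec:families}

Fix $n \ge 1$ and a subbundle $\mc H \subset \Lie(A) \otimes \mc O_{\PP^n}$ with quotient bundle $\mc Q$. Let $Y := Y_{\mc H}$ and $B := A/A[F]$. We have isogenies of abelian schemes over $\PP^n$:
\[
	A \times \PP^n \stackrel{q}{\longrightarrow} Y \stackrel{\nu}{\longrightarrow} B \times \PP^n, \qquad \ker \nu = \alpha(\mc Q).
\]
In particular, $Y$ is smooth and projective, and the first component $a : Y \to B$ of $\nu$ is flat. Put
\[
	Z := a^{-1}(0) = \alpha(\mc Q).
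\]
Translations by points of $A$ show that every closed fibre of $a$ is isomorphic to $Z$ as a scheme over $\PP^n$. For an isogeny $\psi : B \to B'$ consider also the thickened fibre $Z_{\psi} := (\psi \circ a)^{-1}(0)$.

\begin{Lemma} \label{lem:fibres}
	Let $\psi : B \to B'$ be an isogeny of degree $\delta$.
	\begin{enumerate}
		\item The sheaf $\mc O_{Z_{\psi}}$ has a filtration of length $\delta$, whose quotients are structure sheaves of closed fibres of $a$.
		\item The scheme $Z_{\psi}$ is a local complete intersection. The restriction of $T_{Z_{\psi}}$ to each of these fibres is the pullback of the class
		\[
			\tau := [T_{\PP^n}] + [\mc Q] - [F^* \mc Q] \in K^0(\PP^n).
		\]
	\end{enumerate}
\end{Lemma}
\begin{proof}
	(1) Pull back a composition series of $\mc O_{\ker \psi}$ along the flat map $a$.

	(2) Both $Z_{\psi}$ and the closed fibres of $a$ are fibres of flat maps from $Y$ to smooth varieties of dimension $g$. Hence they are regularly embedded in $Y$ with trivial normal bundle, and their virtual tangent bundles are the restrictions of $[T_Y] - g$. It remains to compute $T_Z$. The embedding of $Z$ into the total space of $\mc Q$ shows that $T_Z$ is the pullback of $\tau$.
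\end{proof}

\begin{Lemma} \label{lem:ring}
	The map $\nu^*$ induces an isomorphism of graded rings
	\[
		H^*_{cris}(B/W)[1/p] \otimes_W W[h]/(h^{n+1}) \cong H^*_{cris}(Y/W)[1/p].
	\]
\end{Lemma}
\begin{proof}
	We work with rational coefficients. The map $q^*$ is injective by Poincar\'e duality, since $q$ is finite and surjective. The composition $q^* \circ \nu^*$ is bijective, since $\nu \circ q$ is the product of an isogeny and the identity. Thus $q^*$ and $\nu^*$ are bijective. We conclude by the K\"unneth formula.
\end{proof}

In the rest of this section we assume that $\mc H \cong \mc O(-d)$ with $d \ge 1$, and we put
\[
	\lambda := d \cdot (p-1).
\]
Then $\tau = [T_{\PP^n}] + \xi^{-pd} - \xi^{-d}$ has the total Chern class $(1+h)^{n+1} (1 - pdh)/(1 - dh)$. Therefore:
\begin{equation} \label{eqn:chern}
	c_1(\tau) = (n + 1 - \lambda) \cdot h, \qquad
	c_2(\tau) = \left( \binom{n+1}{2} - (n + 1 + d) \cdot \lambda \right) \cdot h^2.
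\end{equation}
Let $V \subset \Lie(A)$ be the subspace spanned by the fibres of $\mc H$, and let $r := \dim_k V$. The inclusion $\mc H \subset V \otimes \mc O$ is given by $r$ forms of degree $d$ without a common zero. Hence $r \ge n+1$. Write $\mc Q_0 := (V \otimes \mc O)/\mc H$ and $Z_0 := \alpha(\mc Q_0)$. Then $\mc Q \cong \mc Q_0 \oplus \mc O^{g-r}$, so that
\begin{equation} \label{eqn:Z0}
	Z \cong Z_0 \times \alpha_p^{g-r}.
\end{equation}
The filtration of $T(V^{\vee} \otimes \mc O)$ gives the following equality in $K^0(\PP^n)$:
\begin{equation} \label{eqn:class_of_Z0}
	[\mc O_{Z_0}] \cdot \Phi = p^r, \qquad \textrm{where } \Phi := 1 + \xi^d + \ldots + \xi^{(p-1)d}.
\end{equation}

\begin{Lemma} \label{lem:h0}
	We have $h^0(\mc O_{Z_0}) = 1$.
\end{Lemma}
\begin{proof}
	The scheme $Z_0$ is the quotient of $\alpha(V) \times \PP^n$ by $\alpha(\mc H)$. Thus a global function on $Z_0$ is an element of $k[t_1, \ldots, t_r]/(t_1^p, \ldots, t_r^p)$, which is killed by the derivative along every vector in every fibre of $\mc H$. These vectors span $V$. Hence all partial derivatives of the function vanish, and it is constant.
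\end{proof}

\begin{Lemma} \label{lem:euler}
	Suppose that $\lambda \le n$ and $0 < \chi(\mc O_Z) \le h^0(\mc O_Z)$. Then $p = 2$ and $d = 1$. Moreover,
	\[
		H^2(Z, \mc O_Z) = 0 \qquad \textrm{and} \qquad \chi(\mc O_Z(-1)) = -\chi(\mc O_Z).
	\]
\end{Lemma}
\begin{proof}
	By~\eqref{eqn:Z0} and Lemma~\ref{lem:h0}, the assumption means that $\chi(\mc O_{Z_0}) = 1$. In view of~\eqref{eqn:class_of_Z0}:
	\begin{equation} \label{eqn:chi=1}
		p^r \cdot \chi(\Phi^{-1}) = 1.
	\end{equation}

	Suppose first that $\lambda$ is even. Put $u := \xi - 1$. Expanding $\Phi$ in powers of $u$, we obtain $\Phi = p U + u^2 U'$, where $U := 1 + \frac{\lambda}{2} u$ is a unit of $K^0(\PP^n)$ and $U' \in K^0(\PP^n)$. Therefore:
	\[
		\Phi^{-1} = \sum_{j = 0}^{\lfloor n/2 \rfloor} \frac{(-u^2 U')^j}{(pU)^{j+1}}.
	\]
	Since $r \ge n + 1 \ge \lfloor n/2 \rfloor + 2$, the left hand side of~\eqref{eqn:chi=1} is divisible by $p$. This contradiction shows that $\lambda$ is odd, i.e. that $p = 2$ and $d = \lambda$ is odd.

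	Let $y := 1 - \xi^{-1}$. For $0 \le j \le n$ the class $y^j$ is represented by the structure sheaf of a linear subspace, so $\chi(y^j) = 1$. Hence:
	\[
		\chi \left( \frac{1}{1 + \xi} \right) = \chi \left( 1 - \frac{1}{2 - y} \right) = 1 - \sum_{j = 0}^n \frac{1}{2^{j+1}} = \frac{1}{2^{n+1}}.
	\]
	Write $\Phi = 1 + \xi^d = (1 + \xi) \cdot P(\xi)$, where $P(t) := \sum_{i < d} (-t)^i$. Since $P(1) = 1$, the class $P(\xi)$ is a unit. Since $P(-1) = d$, we have $P(t) = d + (1 + t) \cdot P_1(t)$ for some $P_1 \in \ZZ[t]$. It follows that
	\[
		\frac{d}{\Phi} = \frac{1}{1 + \xi} - \frac{P_1(\xi)}{P(\xi)}.
	\]
	Together with~\eqref{eqn:chi=1}, this gives $d \equiv 2^{r-n-1} \pmod{2^r}$. As $d$ is odd, we get $r = n+1$ and $d \equiv 1 \pmod{2^{n+1}}$. But $d \le n$, and thus $d = 1$.

	Now the Euler sequence shows that $\mc Q_0^{\vee} \cong \Omega^1_{\PP^n}(1)$. In characteristic two the truncated symmetric algebra is the exterior algebra. Therefore:
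	\[
		\mc O_{Z_0} \cong \bigoplus_{j = 0}^n \Omega^j_{\PP^n}(j).
	\]
	This bundle has no higher cohomology by Bott's formula. Finally, multiplying~\eqref{eqn:class_of_Z0} by $\xi^{-1}$ yields
	\[
		\chi(\mc O_{Z_0}(-1)) + \chi(\mc O_{Z_0}) = 2^r \cdot \chi(\mc O_{\PP^n}(-1)) = 0.
	\]
	Both statements pass from $Z_0$ to $Z$ by~\eqref{eqn:Z0}.
\end{proof}

\section{Liftable families} \label{sec:liftable}

In this section we prove the following result.

\begin{Theorem} \label{thm:liftable}
	Let $n, d \ge 1$ and let $A$ be a product of $g = n+d$ supersingular elliptic curves. There exists an exact sequence of vector bundles on $\PP^n$
	\[
		0 \to \mc H \to \Lie(A) \otimes \mc O \to \mc O(1)^{\oplus d} \to 0,
	\]
	such that $Y_{\mc H}$ admits a projective lifting to characteristic zero.
\end{Theorem}

Choose $K$ containing an element $\pi$ with $v(\pi) = \frac{1}{3(p-1)}$. Note that $0 < v(\pi) < 1/p$. Following \cite{SOS}, consider the smooth group scheme
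\[
	\GG_{\pi} := \Spec \mc O_K \left[ \varepsilon, \frac{1}{1 + \pi \varepsilon} \right],
	\qquad \varepsilon * \varepsilon' := \varepsilon + \varepsilon' + \pi \varepsilon \varepsilon'.
\]
Its special fibre is $\GG_a$, and $\varepsilon \mapsto 1 + \pi \varepsilon$ identifies its generic fibre with $\GG_m$. Let $G \subset \GG_{\pi}$ be the closure of $\mu_p \subset \GG_m$. It is given by the monic polynomial
\begin{equation} \label{eqn:G}
	\frac{(1 + \pi \varepsilon)^p - 1}{\pi^p} = \varepsilon^p + \sum_{i = 1}^{p-1} \binom{p}{i} \pi^{i-p} \cdot \varepsilon^i.
\end{equation}
All coefficients in the last sum have positive valuation. Thus $G$ is finite flat of order $p$, with special fibre $\alpha_p$.

\begin{Lemma} \label{lem:elliptic}
	Every supersingular elliptic curve over $k$ lifts to an elliptic curve over $\mc O_K$ that contains $G$ as a closed subgroup scheme.
\end{Lemma}
\begin{proof}
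	By \cite{TO}, a finite flat group scheme of order $p$ over $\mc O_K$ has the form $\Spec \mc O_K[t]/(t^p - ct)$, and it is determined by $c$ up to $(p-1)$th powers of units. As $k$ is algebraically closed, every unit of $\mc O_K$ is such a power. Hence the group scheme is determined by its module of invariant differentials $\mc O_K/(c)$, i.e. by $v(c)$. For $G$, the linear term of~\eqref{eqn:G} gives $v(c) = v(p \pi^{1-p}) = 2/3$.

	The Hasse invariant has simple zeros, so the given curve has a lifting whose Hasse invariant has valuation $1/3$. Recall that if this valuation is $e < p/(p+1)$, then the lifting has a canonical subgroup of order $p$, for which $v(c) = 1 - e$ (cf.~\cite[Chapter~3]{Katz}). In our case this subgroup is isomorphic to $G$.
\end{proof}

Let $x_0, \ldots, x_n, z_1, \ldots, z_d$ be homogeneous coordinates on $\PP^{n+d}_{\mc O_K}$. Choose linear forms $\ell_j = \sum_{i = 0}^n c_{ji} x_i$ over $\mc O_K$ for $1 \le j \le d$, such that any $n+1$ of the forms $x_0, \ldots, x_n, \ell_1, \ldots, \ell_d$ are linearly independent over $k$. Define:
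\[
	w_j := \ell_j + \pi z_j, \qquad
	f_j := \frac{1}{\pi^p} \left( w_j^p - \sum_{i = 0}^n c_{ji}^p x_i^p \right).
\]
By the multinomial theorem, the coefficients of $f_j - z_j^p$ are divisible by $p/\pi^p$, which has positive valuation. Let $\mc Z \subset \PP^{n+d}_{\mc O_K}$ be given by $f_1 = \ldots = f_d = 0$. Its special fibre is
\[
	\mc Z_k = \{ z_1^p = \ldots = z_d^p = 0 \} = \alpha(\mc O_{\PP^n}(1)^{\oplus d}).
\]
Since $z_1^p, \ldots, z_d^p$ is a regular sequence, $\mc Z$ is flat over $\mc O_K$.

Denote the coordinates on $\GG_{\pi}^g$ by $\varepsilon_1, \ldots, \varepsilon_n, \eta_1, \ldots, \eta_d$, and put $\varepsilon_0 := 0$. Consider the substitutions:
\begin{equation} \label{eqn:action}
	x_i \mapsto (1 + \pi \varepsilon_i) \cdot x_i, \qquad
	z_j \mapsto z_j + \eta_j w_j - \sum_{i = 0}^n c_{ji} \varepsilon_i x_i.
\end{equation}
They send $w_j$ to $(1 + \pi \eta_j) \cdot w_j$. Thus over $K$ they define a diagonal action of $\GG_m^g$ in the coordinates $(x_i, w_j)$, and the subgroup $\mu_p^g$ fixes every $f_j$. Since $\GG_{\pi}$ and $G$ are flat, \eqref{eqn:action} is a linear action of $\GG_{\pi}^g$ over $\mc O_K$, and $G^g$ fixes every $f_j$. Hence $G^g$ acts on $\mc Z$. On the special fibre, $\alpha_p^g$ acts by translations along the map of vector bundles
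\[
	\theta : \mc O_{\PP^n}^{\oplus g} \to \mc O_{\PP^n}(1)^{\oplus d}, \qquad
	(\varepsilon, \eta) \mapsto \left( \eta_j \ell_j - \sum_{i = 1}^n c_{ji} \varepsilon_i x_i \right)_{1 \le j \le d}.
\]

\begin{Lemma} \label{lem:theta}
	The map $\theta$ is surjective.
\end{Lemma}
\begin{proof}
	Fix $x \in \PP^n(k)$. Let $I := \{ i : x_i \neq 0 \}$ and $J := \{ j : \ell_j(x) = 0 \}$. Using the variables $\eta_j$, we reach all coordinates outside of $J$. It remains to check that the matrix $(c_{ji} x_i)_{j \in J, \, 1 \le i \le n}$ has rank $\# J$. Adding the column with $i = 0$ does not change the rank, since the $n+1$ columns sum to zero. Thus we have to show that $(c_{ji})_{j \in J, \, i \in I}$ has rank $\# J$. This amounts to the linear independence of the forms $\ell_j$ for $j \in J$ together with $x_i$ for $i \notin I$. These forms vanish at $x$. By the choice of the $\ell_j$, there are at most $n$ of them and they are independent.
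\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liftable}]
	By Lemma~\ref{lem:elliptic}, $A$ lifts to a product of elliptic curves $\mc A$ over $\mc O_K$ that contains $G^g$. The special fibre of this subgroup is $A[F]$. This identifies $\Lie(A)$ with $k^g$. Let $\mc H := \ker \theta$.

	The group scheme $G^g$ acts freely on $\mc A \times \mc Z$ by $\gamma \cdot (s, z) := (s - \gamma, \gamma z)$. Therefore the quotient
	\[
		\mc Y := (\mc A \times \mc Z)/G^g
	\]
	is a flat projective $\mc O_K$-scheme, and its formation commutes with base change. By Lemma~\ref{lem:theta}, there is an $A[F]$-equivariant isomorphism $\mc Z_k \cong (A[F] \times \PP^n)/\alpha(\mc H)$. Hence:
	\[
		\mc Y_k \cong (A \times \mc Z_k)/A[F] \cong (A \times \PP^n)/\alpha(\mc H) = Y_{\mc H}.
	\]
	Being flat and projective with a smooth special fibre, $\mc Y$ is smooth.
\end{proof}

\begin{Remark}
	For $n = d = 1$ the generic fibre of $\mc Y$ is $(\mc A_K \times C)/\mu_p^2$, where $C$ is the Fermat curve of degree $p$. Its map to $C/\mu_p^2 \cong \PP^1$ has three multiple fibres, although the pencil $Y_{\mc H} \to \PP^1$ is smooth.
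\end{Remark}

\section{Smoothing the fibres} \label{sec:smoothing}

We return to an arbitrary subbundle $\mc H$ and keep the notation of Section~\ref{sec:families}. The main result of this section is as follows.

\begin{Theorem} \label{thm:smoothing}
	Suppose that $Y$ admits a formal lifting to characteristic zero. Then there exist a ring $R = \mc O_K[[t_1, \ldots, t_g]]$, an isogeny $\psi : B \to B'$ and a regular flat projective $R$-scheme $\mc X$ with closed fibre $Z_{\psi}$. Moreover, for some $N \ge 1$ the line bundle $\mc O(N)$ extends from $Z_{\psi}$ to $\mc X$.
\end{Theorem}

Let $\mf X$ be a smooth proper formal scheme over $\mc O_K$. Write $D^i(\mf X) := H^i_{cris}(\mf X_k/W)[1/p]$. The Berthelot--Ogus isomorphism \cite[\S 2]{BO}
\[
	D^i(\mf X)_K \cong H^i_{dR}(\mf X/\mc O_K)[1/p]
\]
and the Hodge filtration make $D^i(\mf X)$ a filtered $\varphi$-module. Cup products and pullbacks along morphisms of formal schemes are morphisms of filtered $\varphi$-modules. We need four known facts.
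\begin{equation} \label{eqn:admissible}
	\begin{minipage}{0.86\textwidth}
		The filtered $\varphi$-modules $D^i(\mf X)$ are weakly admissible. This follows from the crystalline comparison theorem for formal schemes, cf.~\cite[Theorem~14.6]{BMS} and \cite{CN}.
	\end{minipage}
\end{equation}
\begin{equation} \label{eqn:abelian}
	\begin{minipage}{0.86\textwidth}
		Weakly admissible modules form an abelian category, closed under tensor products, in which all morphisms are strict for the filtrations (cf.~\cite{CF}).
	\end{minipage}
\end{equation}
\begin{equation} \label{eqn:kisin}
	\begin{minipage}{0.86\textwidth}
		A weakly admissible module $D$ with $\Fil^0 = D_K$ and $\Fil^2 = 0$ is the contravariant filtered Dieudonn\'e module of a $p$-divisible group over $\mc O_K$ (cf.~\cite{CF} and \cite[Corollary~2.2.6]{Kisin}; see also \cite{Breuil} for $p > 2$).
	\end{minipage}
\end{equation}
\begin{equation} \label{eqn:line_bundles}
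	\begin{minipage}{0.86\textwidth}
		A line bundle on $\mf X_k$ has a positive power that lifts to $\mf X$ if and only if its crystalline Chern class lies in $\Fil^1 D^2(\mf X)_K$ (cf.~\cite[Theorem~3.8]{BO}).
	\end{minipage}
\end{equation}

For the rest of this section, fix a smooth proper formal scheme $\mf Y$ over $\mc O_K$ with special fibre $Y$. We abbreviate $D^i(\mf Y)$ to $D^i$.

\begin{Proposition} \label{prop:line_bundle}
	For some $N \ge 1$ the line bundle $\mc O(N)$ lifts from $Y$ to $\mf Y$.
\end{Proposition}
\begin{proof}
	By~\eqref{eqn:line_bundles} we need to show that $h \in \Fil^1 D^2_K$. Let $\Lambda^i \subset D^i$ be the image of $(D^1)^{\otimes i}$. By Lemma~\ref{lem:ring}, $\Lambda^i$ is the $i$th exterior power of $D^1$ and
	\[
		D^2 = \Lambda^2 \oplus \Lambda^0 \cdot h, \qquad
		D^{2n+2} = \bigoplus_{j = 1}^{n+1} \Lambda^{2j} \cdot h^{n+1-j}.
	\]
	Put $L := D^2/\Lambda^2$. Let $J \subset D^{2n+2}$ be the image of $\Lambda^4 \otimes D^{2n-2}$, that is, the sum of the terms with $j \ge 2$. By~\eqref{eqn:admissible} and~\eqref{eqn:abelian}, the modules $\Lambda^i$, $L$ and $D^{2n+2}/J$ are weakly admissible.

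	The module $L$ is spanned by the image $\bar h$ of $h$, and $\varphi(h) = p h$. By weak admissibility, $\Fil^1 L_K = L_K$ and $\Fil^2 L_K = 0$. In particular, there exists $\beta \in \Lambda^2_K$ such that
	\[
		h + \beta \in \Fil^1 D^2_K.
	\]
	The cup product induces a bijective morphism
	\[
		\Lambda^2 \otimes L^{\otimes n} \to D^{2n+2}/J, \qquad \gamma \otimes \bar h^{\otimes n} \mapsto \gamma \cdot h^n.
	\]
	By~\eqref{eqn:abelian} it identifies the filtrations. The class $(h + \beta)^{n+1}$ lies in $\Fil^{n+1}$. Since $h^{n+1} = 0$, we have
	\[
		(h + \beta)^{n+1} \equiv (n+1) \cdot \beta \cdot h^n \pmod{J_K}.
	\]
	Therefore:
	\[
		\beta \otimes \bar h^{\otimes n} \in \Fil^{n+1} (\Lambda^2 \otimes L^{\otimes n})_K = (\Fil^1 \Lambda^2_K) \otimes L_K^{\otimes n}.
	\]
	Thus $\beta$ lies in $\Fil^1 D^2_K$, and so does $h$.
\end{proof}

\begin{Proposition} \label{prop:map}
	There exist an isogeny $\psi : B \to B'$, a formal abelian scheme $\mf B$ over $\mc O_K$ with special fibre $B'$, and a morphism $\mf Y \to \mf B$ lifting $\psi \circ a$.
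\end{Proposition}
\begin{proof}
	By~\eqref{eqn:admissible} and~\eqref{eqn:kisin}, $D^1$ is the filtered Dieudonn\'e module of a $p$-divisible group $\mc G$ over $\mc O_K$. By Lemma~\ref{lem:ring}, $a^*$ identifies the isocrystal of $B[p^{\infty}]$ with $D^1$. This gives a quasi-isogeny from $B[p^{\infty}]$ to $\mc G_k$. After multiplying by a power of $p$, it becomes an isogeny. Let $\psi_0 : B \to B'$ be the quotient by its kernel, so that $B'[p^{\infty}] = \mc G_k$. By the Serre--Tate theorem \cite[Theorem~1.2.1]{KatzST}, $\mc G$ determines a formal abelian scheme $\mf B$ lifting $B'$. By construction,
	\begin{equation} \label{eqn:filtered_iso}
		(\psi_0 \circ a)^* : D^1(\mf B) \to D^1
	\end{equation}
	is an isomorphism of filtered $\varphi$-modules.

	Let $\mf B^{\vee}$ be the dual formal abelian scheme, and let $\mc P$ be the Poincar\'e bundle on $\mf B \times \mf B^{\vee}$. Since $\mc P$ is trivial along both axes, its Chern class belongs to the K\"unneth summand $D^1(\mf B) \otimes D^1(\mf B^{\vee})$. By~\eqref{eqn:line_bundles} it lies in $\Fil^1$. Consider the line bundle
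	\[
		\mc L := ((\psi_0 \circ a) \times \mathrm{id})^* \mc P_k \qquad \textrm{on } Y \times \mf B^{\vee}_k.
	\]
	As~\eqref{eqn:filtered_iso} respects the filtrations, the Chern class of $\mc L$ lies in $\Fil^1 D^2(\mf Y \times \mf B^{\vee})_K$. By~\eqref{eqn:line_bundles}, some power $\mc L^{\otimes m}$ with $m \ge 1$ lifts to $\mf Y \times \mf B^{\vee}$. The lifted bundle defines a morphism from $\mf Y$ to the Picard functor of $\mf B^{\vee}$. On the special fibre this morphism equals $m \cdot \psi_0 \circ a$. Hence it factors through the open subfunctor $\Pic^0_{\mf B^{\vee}} = \mf B$, and we can take $\psi := m \cdot \psi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
	Let $\mf Y \to \mf B$ be as in Proposition~\ref{prop:map}. This morphism is proper. It is also flat, since $\mf Y$ is flat over $\mc O_K$ and $\psi \circ a$ is flat. Let $(R, \mf m)$ be the completed local ring of $\mf B$ at the origin of $B'$, so that $R \cong \mc O_K[[t_1, \ldots, t_g]]$. The schemes
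	\[
		\mf Y \times_{\mf B} \Spec R/\mf m^j
	\]
	form a compatible system of flat proper schemes with closed fibre $Z_{\psi}$. By Proposition~\ref{prop:line_bundle} they carry compatible liftings of $\mc O(N)$. This bundle is ample on $Z_{\psi}$, because $Z_{\psi}$ is finite over $\PP^n$. By Grothendieck's algebraization theorem \cite[Th\'eor\`eme~5.4.5]{EGA3}, the system comes from a flat projective $R$-scheme $\mc X$ with a line bundle extending $\mc O(N)$.

	Every closed point of $\mc X$ lies on $Z_{\psi}$. The completed local ring of $\mc X$ at such a point coincides with that of $\mf Y$, which is a power series ring over $\mc O_K$. Hence $\mc X$ is regular at all closed points, and therefore everywhere.
\end{proof}

\section{Proof of Main Theorem} \label{sec:proof}

Apart from the Kodaira vanishing theorem, we use the following result of Miyaoka \cite{Miyaoka}.
\begin{equation} \label{eqn:miyaoka}
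	\begin{minipage}{0.86\textwidth}
		Let $X$ be a smooth projective variety of dimension $n \ge 2$ over an algebraically closed field of characteristic zero. If $\omega_X$ is nef, then $c_2(T_X) \cdot c_1(\mc M)^{n-2} \ge 0$ for every ample line bundle $\mc M$.
	\end{minipage}
\end{equation}

\begin{proof}[Proof of Main Theorem]
	We begin with part (2). Apply Theorem~\ref{thm:liftable} with $n = 1$. The subbundle $\mc H$ has rank one and degree $-d$. Thus $Y_{\mc H}$ is a Moret-Bailly family of degree $d$ with $g = d+1$. If $d = 1$, then up to an automorphism of $\PP^1$ the bundle $\mc H$ is the tautological subbundle, and $Y_{\mc H}$ is the pencil of Moret-Bailly.

	We turn to part (1). Let $Y$ be a Moret-Bailly family of degree $d$ over $\PP^n$, where $n \ge 2$, and suppose that it has a formal lifting. Let $R$, $\psi$, $\mc X$ and $N$ be given by Theorem~\ref{thm:smoothing}. Write $\delta := \deg \psi$, and let $\mc M$ be a line bundle on $\mc X$ that extends $\mc O(N)$. Denote by $X$ the geometric generic fibre of $\mc X \to \Spec R$. The generic fibre is a regular scheme over a field of characteristic zero. Hence $X$ is smooth and projective of pure dimension $n$, possibly disconnected.

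	The map $\mc X \to \Spec R$ is a flat local complete intersection morphism. Its virtual tangent bundle restricts to $T_X$ and to $T_{Z_{\psi}}$. Let $\omega$ be the inverse of its determinant. The reduced scheme of $Z_{\psi}$ is a disjoint union of copies of $\PP^n$. By Lemma~\ref{lem:fibres}~(2) and~\eqref{eqn:chern}, $\omega$ restricts to $\mc O(\lambda - n - 1)$ on each of them. Recall that a line bundle on $\mc X$ is ample as soon as it is ample on the reduced closed fibre (cf.~\cite[Th\'eor\`eme~4.7.1]{EGA3}). Recall also that Euler characteristics and Chern numbers are constant in flat projective families. We consider two cases.

	\smallskip
	\textbf{Case I:} $\lambda \ge n+1$. The bundle $\omega^{\otimes m} \otimes \mc M$ is ample for every $m \ge 0$. Hence $\omega_X$ is nef. The scheme $Z$ has degree $p^{g-1}$ over $\PP^n$. Thus Lemma~\ref{lem:fibres} and~\eqref{eqn:chern} give:
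	\[
		c_2(T_X) \cdot c_1(\mc M)^{n-2} = \delta \cdot p^{g-1} \cdot N^{n-2} \cdot \left( \binom{n+1}{2} - (n+1+d) \cdot \lambda \right) < 0.
	\]
	Therefore some component of $X$ violates~\eqref{eqn:miyaoka}.

	\smallskip
	\textbf{Case II:} $\lambda \le n$. Now $\omega^{-1}$ is ample. By the Kodaira vanishing theorem, $\chi(\mc O_X) = h^0(\mc O_X) > 0$. Using semicontinuity and Lemma~\ref{lem:fibres}~(1), we obtain:
	\[
		0 < \delta \cdot \chi(\mc O_Z) = \chi(\mc O_X) = h^0(\mc O_X) \le h^0(\mc O_{Z_{\psi}}) \le \delta \cdot h^0(\mc O_Z).
	\]
	Thus Lemma~\ref{lem:euler} applies. It shows that $\lambda = 1$ and $H^2(Z, \mc O_Z) = 0$. By Lemma~\ref{lem:fibres}~(1), also $H^2(Z_{\psi}, \mc O_{Z_{\psi}}) = 0$. Hence there is no obstruction to lifting line bundles from $Z_{\psi}$, and by Grothendieck's existence theorem $\mc O(1)$ extends to an ample line bundle $\mc L$ on $\mc X$.

	The bundle $\omega^{-1} \otimes \mc L^{-1}$ restricts to $\mc O(n-1)$ on the reduced closed fibre. Since $n \ge 2$, it is ample. By the Kodaira vanishing theorem, $H^i(X, \mc L^{-1}) = 0$ for $i > 0$. Moreover, $H^0(X, \mc L^{-1}) = 0$, because $\mc L$ is ample. On the other hand, Lemma~\ref{lem:euler} yields:
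	\[
		\chi(X, \mc L^{-1}) = \delta \cdot \chi(\mc O_Z(-1)) = - \delta \cdot \chi(\mc O_Z) < 0.
	\]
	This contradiction completes the proof.
\end{proof}

Combining the two halves of the argument, we see that liftability of the total space is not preserved by the duality of abelian schemes.

\begin{Corollary}
	For every $p$ and every $n \ge 2$ there is an abelian scheme over $\PP^n$, whose total space has a projective lifting to characteristic zero, while the total space of its dual has no formal lifting.
\end{Corollary}
\begin{proof}
	Let $Y$ be given by Theorem~\ref{thm:liftable} with $d = 1$. The isogeny $\nu : Y \to B \times \PP^n$ has kernel $\alpha(\mc O(1))$. The kernel of the dual isogeny $B^{\vee} \times \PP^n \to Y^{\vee}$ is the Cartier dual of this group scheme, i.e. $\alpha(\mc O(-1))$. Since $B^{\vee}$ is a product of supersingular elliptic curves, $Y^{\vee}$ is a Moret-Bailly family of degree one. It does not lift by part (1) of Main Theorem.
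\end{proof}

\end{document}
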